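\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\title[Symmetric lattice points]
{Symmetric lattice points and the width of smooth Fano polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\vol}{\operatorname{vol}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Ewald's conjecture predicts that $P\cap(-P)$ contains a lattice basis
for every monotone polytope $P$. We prove that $2(P\cap(-P))$ always
contains exponentially many lattice points. Hence smooth Fano polytopes
have lattice width at most four in every dimension. We also show that
the geometric mean of the successive minima of $P\cap(-P)$ is at most
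$3.6$. The conjecture itself remains open.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The aim of this paper is to obtain estimates toward Ewald's conjecture
that do not depend on the dimension. Ewald \cite{ewald} conjectured that
every smooth Fano polytope can be placed in the cube $[-1,1]^n$ by a
lattice automorphism. This was checked by computer for $n\leq 5$ in
\cite{kn} and for $n\leq 7$ in \cite{obro}. In arbitrary dimension, the
closest earlier work is that of Crespo, Pelayo and Santos \cite{cps},
who proved it for the class of deeply monotone polytopes. The lattice
points in question also occur in symplectic topology \cite{mcduff} and
in constructions of triangulations \cite[Section 2.2]{cp}.

The conjecture implies that a smooth Fano polytope has lattice width
two. As far as we know, no bound independent of $n$ for this width has
appeared in the literature. Our first theorem gives one.

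\begin{thm}[Main theorem I]\label{main1}
Let $P$ be a monotone polytope of dimension $n\geq 1$. Then
$2(P\cap(-P))$ contains at least $1.003^n$ lattice points. In
particular, it contains a non-zero lattice point.
\end{thm}

Let us explain the terminology.

\begin{defn}\label{def}
Let $M$ be a lattice of rank $n$ with dual lattice $N$. Consider a
polytope
$$
P=\{y\in M_{\mathbb R}\mid \langle v_i,y\rangle\geq -1
\text{ for } 1\leq i\leq r\},
$$
where $v_1,\dots,v_r\in N$ are the primitive inner normals of its
facets. We call $P$ \emph{monotone}, or smooth reflexive, if the normals
of the facets through any vertex form a basis of $N$. The convex hull of
$v_1,\dots,v_r$ is then called a \emph{smooth Fano polytope}. The
associated toric variety is a smooth Fano variety with Picard number
$\rho=r-n$. We put
$$
\|w\|=\max_i|\langle v_i,w\rangle|.
$$
This is a norm on $M_{\mathbb R}$ with unit ball $P\cap(-P)$, and it
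takes integer values on $M$. An \emph{Ewald point} is a point $w\in M$
with $\|w\|\leq 1$.
\end{defn}

In these terms, Ewald's conjecture says that $M$ has a basis of Ewald
points. Theorem \ref{main1} gives $w\in M\setminus\{0\}$ with
$\|w\|\leq 2$. This can be restated as follows.

\begin{cor}[Bounded width]\label{width}
Every smooth Fano polytope has lattice width at most four. On every
smooth toric Fano variety of positive dimension, some non-trivial
character of the torus has only zeros and poles of order at most two.
\end{cor}

Our second theorem concerns a full set of directions. The conjecture
predicts that the constant $3.6$ in it can be replaced by $1$.

\begin{thm}[Main theorem II]\label{main2}
Let $P$ be a monotone polytope of dimension $n$. Then
$\vol(P\cap(-P))\geq(5/9)^n$, and there are linearly independent
$w_1,\dots,w_n\in M$ such that
$$
\|w_1\|\cdots\|w_n\|\leq 3.6^{\,n}.
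$$
\end{thm}

\begin{cor}\label{span}
For every integer $R\geq 1$, the lattice points of $R(P\cap(-P))$ span
a subspace of codimension at most $n\log 3.6/\log(R+1)$. For example,
those of $12(P\cap(-P))$ span a subspace of dimension greater than
$n/2$.
\end{cor}

These results fall short of Ewald's conjecture in two ways. We do not
produce a basis of bounded norm, and we cannot remove the factor $2$
from Theorem \ref{main1} in general. We do remove it when
$\rho\leq n/20$ (see Corollary \ref{small}).

The paper is organized as follows. Section \ref{sec2} contains the
proofs of the two main theorems. At a vertex of $P$, the edge vectors
give lattice coordinates in which $P\cap(-P)$ is a cube cut by $\rho$
slabs. A single vertex gives little control of these slabs. The key
point is Proposition \ref{flow}, which controls them on average over all
the vertices by a telescoping sum along the edges. We then estimate the
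volume and apply the geometry of numbers. This last step follows the
pattern of Siegel's lemma in the form due to Vaaler and
Bombieri--Vaaler (cf.~\cite{vaaler} and \cite{bv}). In Section
\ref{sec3}, we give a variant that produces genuine Ewald points.
Section \ref{sec4} is an appendix in which we prove the elementary
inequality responsible for the constants.

Throughout the paper, $P$ is a monotone polytope of dimension
$n\geq 1$. Volumes are normalized so that $M$ has covolume one, and
$\log$ is the natural logarithm.

\section{Edge sums and symmetric lattice points}\label{sec2}

We begin with the local description of $P$.

\begin{say}\label{local}
Let $F_i$ be the facet with normal $v_i$, and put
$h_i=\langle v_i,\cdot\rangle+1$. Let $y$ be a vertex of $P$, and let
$u_1,\dots,u_n$ be the primitive vectors along the edges leaving $y$.
They form the basis of $M$ dual to the normals of the facets through
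$y$. Each of these normals takes the value $-1$ at $y$. Therefore
\begin{equation}\label{vertex}
u_1+\cdots+u_n=-y.
\end{equation}
This identity is well known (cf.~\cite{mcduff}).

For each of the $\rho$ facets $F_i$ that do not contain $y$, we put
$$
a(y,i)=(\langle v_i,u_1\rangle,\dots,\langle v_i,u_n\rangle)
\in\mathbb Z^n\setminus\{0\}.
$$
We call these vectors the \emph{rows at $y$}. In the coordinates given
by $u_1,\dots,u_n$, we have $M=\mathbb Z^n$ and
\begin{equation}\label{norm}
\|x\|=\max\Bigl\{\max_j|x_j|,\ \max_a|a\cdot x|\Bigr\},
\end{equation}
where $a$ runs over the rows at $y$.
\end{say}

\begin{defn}\label{adm}
The \emph{level} of $a\in\mathbb Z^n$ is $t=1-\sum_ja_j$. We say that
$a$ is \emph{admissible} if $a\ne 0$, $t\geq 1$, and
$a_j\geq-\max\{1,t-1\}$ for every $j$. We write
$$
s(a)=\sum_ja_j^2,\qquad
D(a)=\sum_{a_j<0}|a_j|=t-1+\sum_{a_j>0}a_j.
$$
Note that $D(a)\geq 1$ if $a$ is admissible.
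\end{defn}

\begin{lem}\label{rows}
The row $a(y,i)$ is admissible of level $h_i(y)$.
\end{lem}

\begin{proof}
Put $a=a(y,i)$ and $t=h_i(y)\geq 1$. By \eqref{vertex}, the level of
$a$ is $t$. The other end of the $j$-th edge is a vertex
$y'=y+\ell u_j$ with $\ell\geq 1$, and $h_i(y')=t+\ell a_j$. If
$y'\in F_i$, then $-u_j$ is the edge vector at $y'$ dual to $v_i$, so
$a_j=-1$. Otherwise $t+\ell a_j\geq 1$, and hence $a_j\geq 1-t$.
\end{proof}

\begin{say}
Let $\psi$ be a non-increasing real function on the positive integers.
For an admissible vector $a$ of level $t$, we define
\begin{align}
\Phi_\psi(a)
&=D(a)\psi(t)-\sum_{a_j>0}a_j\psi(t+a_j)\label{phi1}\\
&=(t-1)\psi(t)+\sum_{a_j>0}a_j\bigl(\psi(t)-\psi(t+a_j)\bigr).
\label{phi2}
\end{align}
The next proposition is the only place where we compare different
vertices.
\end{say}

\begin{prop}\label{flow}
There is a vertex $y$ of $P$ such that
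$$
\sum_{a}\Phi_\psi(a)\leq n\psi(1),
$$
where $a$ runs over the rows at $y$.
\end{prop}

\begin{proof}
We fix $i$, and let $f_i$ be the number of vertices of $F_i$. We expand
$\sum_{y\notin F_i}\Phi_\psi(a(y,i))$ by \eqref{phi1} and collect the
terms belonging to each edge of $P$.

An edge on which $h_i$ is constant contributes nothing. Consider any
other edge. Let $\ell\geq 1$ be its lattice length, and let $t$ and
$t+\ell b$ be the values of $h_i$ at its ends, where $b\geq 1$. If
$t\geq 1$, its contribution is
$$
b\psi(t+\ell b)-b\psi(t+b)\leq 0.
$$
If $t=0$, then $b=1$ and only the upper end contributes. The
contribution is $\psi(\ell)\leq\psi(1)$. Exactly one edge leaves $F_i$
at each vertex of $F_i$, so there are $f_i$ edges of this kind. Thus
$$
\sum_{y\notin F_i}\Phi_\psi(a(y,i))\leq f_i\psi(1).
$$
Now we sum over $i$. Since $P$ is simple, $\sum_if_i$ is $n$ times the
number of vertices of $P$. So the required inequality holds on average
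over $y$.
\end{proof}

\begin{ex}\label{casa}
Take $\psi(1)=2$ and $\psi(t)=1$ for $t\geq 2$. Then
$\Phi_\psi(a)=D(a)\geq 1$ at level one, and $\Phi_\psi(a)=t-1\geq 1$
at level $t\geq 2$. We recover Casagrande's bound $\rho\leq 2n$
(see \cite{casagrande}).
\end{ex}

We now turn to the volume of a cube cut by slabs.

\begin{say}\label{tools}
Let $\gamma$ be the probability measure on $\mathbb R^n$ with density
$e^{-\pi\sum x_j^2}$. We use the following known results.
\begin{itemize}
\item[(i)] For every closed convex set $K=-K$, we have
$$
\vol\bigl(K\cap[-\tfrac12,\tfrac12]^n\bigr)\geq\gamma(K).
$$
This is a case of Kanter's theorem \cite{kanter}. See also
\cite{vaaler}.
\item[(ii)] If $S_1,\dots,S_k$ are slabs of the form
$\{|a\cdot x|\leq c\}$, then
$\gamma(S_1\cap\cdots\cap S_k)\geq\gamma(S_1)\cdots\gamma(S_k)$.
This is \v Sid\'ak's inequality \cite{sidak}.
\item[(iii)] A bounded measurable set $\Omega\subset\mathbb R^n$
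contains at least $\vol(\Omega)$ points that are pairwise congruent
modulo $\mathbb Z^n$. Hence $\Omega-\Omega$ contains at least
$\vol(\Omega)$ lattice points. This is Blichfeldt's theorem
(see \cite[Chapter III]{cassels}).
\item[(iv)] The successive minima of a convex body $B=-B$ satisfy
$\lambda_1\cdots\lambda_n\vol(B)\leq 2^n$. This is Minkowski's second
theorem (see \cite[Chapter VIII]{cassels}).
\end{itemize}
\end{say}

\begin{lem}\label{slab}
Let $A$ be a finite family of non-zero vectors in $\mathbb Z^n$, and
let $c>0$. Then the set
$$
\{x\in[-\tfrac12,\tfrac12]^n\mid |a\cdot x|\leq c/2
\text{ for all } a\in A\}
$$
has volume at least
$$
\prod_{a\in A}\frac{c}{\sqrt{s(a)}}
\exp\Bigl(-\frac{\pi c^2}{12\,s(a)}\Bigr).
$$
\end{lem}

\begin{proof}
Put $z=c/(2\sqrt{s(a)})$. By the rotational invariance of $\gamma$ and
Jensen's inequality,
$$
\gamma(\{|a\cdot x|\leq c/2\})=\int_{-z}^{z}e^{-\pi x^2}dx
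\geq 2z\,e^{-\pi z^2/3}.
$$
We conclude by \ref{tools} (i) and (ii).
\end{proof}

\begin{say}\label{cost}
We will use Lemma \ref{slab} with $c=1$ and with $c=3/2$. Accordingly,
for a positive integer $s$ we put
\begin{align*}
p(s)&=\tfrac12\log s+\frac{\pi}{12s} &&(s\geq 2),\\
q(s)&=\tfrac12\log s-\log\tfrac32+\frac{3\pi}{16s} &&(s\geq 3),
\end{align*}
and $p(1)=q(1)=q(2)=0$. The zero values correspond to slabs that will
be unnecessary. We also put
$$
m(s)=\frac{2p(s)+q(s)}{3}.
$$
The following lemma is proved in Section \ref{sec4}.
\end{say}

\begin{lem}\label{num}
Let $\psi(1)=0.96$ and $\psi(t)=(t+\frac12)^{-1/2}$ for $t\geq 2$.
Then $m(s(a))\leq\Phi_\psi(a)$ for every admissible vector $a$.
\end{lem}

\begin{say}[Proof of Theorem \ref{main1}]\label{pf1}
By Lemmas \ref{rows} and \ref{num} and Proposition \ref{flow}, there is
a vertex $y$ whose rows satisfy
\begin{equation}\label{good}
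\sum_am(s(a))\leq 0.96\,n.
\end{equation}
We work in the coordinates at $y$ and consider the two open sets
\begin{align*}
\Omega_1&=\{x\in(-\tfrac32,\tfrac32)^n\mid |a\cdot x|<\tfrac32
\text{ for all rows with } s(a)\geq 2\},\\
\Omega_2&=\{x\in(-1,1)^n\mid |a\cdot x|<\tfrac32
\text{ for all rows with } s(a)\geq 3\}.
\end{align*}

We claim that every lattice point $w$ of $\Omega_1-\Omega_1$ or of
$\Omega_2-\Omega_2$ satisfies $\|w\|\leq 2$. In the first case,
integrality gives $|w_j|\leq 2$ for all $j$, and $|a\cdot w|\leq 2$ for
the rows with $s(a)\geq 2$. A row with $s(a)=1$ is a coordinate vector
up to sign, so it satisfies the same bound. In the second case, we have
$|w_j|\leq 1$ for all $j$, and $|a\cdot w|\leq 2$ for the rows with
$s(a)\geq 3$. A row with $s(a)\leq 2$ has $\sum_j|a_j|\leq 2$, so again
$|a\cdot w|\leq 2$. The claim follows from \eqref{norm}.

We apply Lemma \ref{slab} to $\frac13\Omega_1$ with $c=1$ and to
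$\frac12\Omega_2$ with $c=\frac32$. This gives
$$
\vol(\Omega_1)\geq 3^ne^{-\sum_ap(s(a))},\qquad
\vol(\Omega_2)\geq 2^ne^{-\sum_aq(s(a))}.
$$
By \ref{tools} (iii), the number of $w\in M$ with $\|w\|\leq 2$ is at
least each of these two volumes. So it is at least
$$
\vol(\Omega_1)^{2/3}\vol(\Omega_2)^{1/3}
\geq 18^{n/3}e^{-\sum_am(s(a))}
\geq\bigl(18^{1/3}e^{-0.96}\bigr)^n.
$$
Since $\frac13\log 18>0.9634$, the right hand side exceeds $1.003^n$.
This proves Theorem \ref{main1}.
\end{say}

\begin{say}[Proof of Theorem \ref{main2}]\label{pf2}
At any vertex, \eqref{norm} and Lemma \ref{slab} with $c=1$ give
\begin{equation}\label{volume}
\vol(P\cap(-P))\geq 2^ne^{-\sum_ap(s(a))}.
\end{equation}
We have $p(s)-m(s)=\frac13(p(s)-q(s))\leq 0.16$ for every $s$. Indeed,
$p(2)<0.48$, and $p(s)-q(s)\leq\log\frac32$ for $s\geq 3$. There are
$\rho\leq 2n$ rows by Example \ref{casa}. So, at a vertex satisfying
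\eqref{good},
$$
\sum_ap(s(a))\leq 0.96\,n+0.32\,n=1.28\,n<n\log 3.6.
$$
Hence $\vol(P\cap(-P))\geq(5/9)^n$. The second assertion follows from
\ref{tools} (iv).
\end{say}

\begin{say}[Proofs of the corollaries]
Let $w\in M\setminus\{0\}$ satisfy $\|w\|\leq 2$. The linear form $w$
maps the convex hull of the $v_i$ into $[-2,2]$. Moreover,
$\langle v_i,w\rangle$ is the order of the character $w$ along the
$i$-th invariant divisor. This proves Corollary \ref{width}.

Suppose that exactly $k$ of the vectors in Theorem \ref{main2} have
norm greater than $R$. All the norms are positive integers, so
$(R+1)^k\leq 3.6^n$. This proves Corollary \ref{span}. For the example,
note that $3.6^2<13$.
\end{say}

We end this section by indicating the limits of the argument.

\begin{rem}
No bound of this kind holds for arbitrary reflexive polytopes. Let $Q$
be the anticanonical simplex of $\mathbb P^n$, and take its vertices as
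$v_1,\dots,v_{n+1}$. Their sum is zero, and their differences are
divisible by $n+1$. Thus $\max_i|\langle v_i,w\rangle|\geq(n+1)/2$ for
every non-zero lattice vector $w$.
\end{rem}

\begin{rem}\label{limit}
If we apply \ref{tools} (iii) to the interior of $P\cap(-P)$, we see
that the number of Ewald points is at least $\vol(P\cap(-P))$. So
\eqref{volume} gives a non-zero Ewald point as soon as
$\sum_ap(s(a))<n\log 2$ at some vertex. The estimate in \ref{pf2} does
not reach this threshold.
\end{rem}

\section{A variant for small Picard number}\label{sec3}

Another choice of $\psi$ gives a bound that improves as $\rho/n$
decreases. In this range no dilation is needed.

\begin{thm}\label{variant}
Put $\kappa=3\rho\log_2(4n/\rho)$. Then $P$ has at least
$2^{n-\kappa}$ Ewald points, and they span a subspace of codimension at
most $\kappa$.
\end{thm}

\begin{proof}
Let $\psi(t)=1+2/t$. Let $a$ be admissible of level $t$, and put
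$D=D(a)$. We claim that $\Phi_\psi(a)\geq D^{1/3}$. For $t=1$, the
formula \eqref{phi2} gives $\Phi_\psi(a)\geq D$. For $t\geq 2$, it gives
\begin{align*}
\Phi_\psi(a)&\geq\frac{t-1}{2}+\frac{t-1}{2}+\frac{2D}{t(t+1)}\\
&\geq 3\Bigl(\frac{(t-1)^2D}{2t(t+1)}\Bigr)^{1/3}
\geq 3\Bigl(\frac{D}{12}\Bigr)^{1/3}\geq D^{1/3}.
\end{align*}
By Proposition \ref{flow}, some vertex satisfies
$\sum_aD(a)^{1/3}\leq 3n$. There are $\rho$ rows, so the concavity of
the logarithm gives
$$
\sum_a\log D(a)\leq 3\rho\log(3n/\rho).
$$

The positive entries of $a$ have sum at most $D(a)$. Hence
$s(a)\leq 2D(a)^2$. Since $s\log(1+1/s)\geq\log 2>\pi/6$ for $s\geq 1$,
we obtain
$$
p(s(a))\leq\tfrac12\log(1+s(a))\leq\log\bigl(\sqrt3\,D(a)\bigr).
$$
As $3^{7/6}<4$, it follows that $\sum_ap(s(a))\leq\kappa\log 2$. Thus
$\vol(P\cap(-P))\geq 2^{n-\kappa}$ by \eqref{volume}. The first
assertion follows from Remark \ref{limit}. By \ref{tools} (iv), the
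product of the successive minima is at most $2^\kappa$. They are
positive integers, so at most $\kappa$ of them differ from $1$.
\end{proof}

\begin{cor}\label{small}
If $\rho\leq n/20$, then $P$ has at least $2^{n/20}$ Ewald points, and
at least $n/20$ of them are linearly independent.
\end{cor}

\begin{proof}
The function $3x\log_2(4/x)$ is increasing on $(0,1]$, and its value at
$x=1/20$ is less than $0.95$.
\end{proof}

\section{Appendix:~The numerical inequality}\label{sec4}

Here we prove Lemma \ref{num}. Let $\psi$ be as in that lemma, and let
$a$ be admissible of level $t$. We write $s=s(a)$, $D=D(a)$ and
$\Phi=\Phi_\psi(a)$. The letter $b$ runs over the positive entries of
$a$, counted with multiplicity.

\begin{say}\label{major}
We put
$$
\overline m(x)=\tfrac12\log(x+0.85)-0.135.
$$
Then $m(s)\leq\overline m(s)$. For $s=1$ and $s=2$, this follows from
$m(1)=0$ and $m(2)<0.319$. For $s\geq 3$, we have
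$$
m(s)=\tfrac12\log s-\tfrac13\log\tfrac32+\frac{17\pi}{144s}
\leq\tfrac12\log s-0.135+\frac{0.371}{s}.
$$
It remains to note that $\frac s2\log(1+0.85/s)$ is increasing and
exceeds $0.374$ at $s=3$.
\end{say}

\begin{say}[Level one]
Suppose that $t=1$. Then all the negative entries are $-1$. So
$D=\sum b$ and $s=D+\sum b^2$. We have
$$
\psi(1)-\psi(2)>0.3275,\qquad 2(\psi(2)-\psi(3))>0.195.
$$

Assume first that every $b$ is equal to $1$. Then $s=2D$ and
$\Phi\geq 0.3275D$. For $D=1$, we use $m(2)<0.319$. For $D=2$, we use
$\overline m(4)<0.6546$. For $D\geq 2$, the derivative of
$\overline m(2D)$ is at most $1/4.85<0.3275$. So $m(s)\leq\Phi$ for
all $D$.

Assume next that some $b$ is at least $2$. Then $D\geq 2$,
$s\leq D^2+D$, and $\Phi\geq 0.3275D+0.195$. The cases $D=2$ and $D=3$
follow from $\overline m(6)<0.828$ and $\overline m(12)<1.142$. For
$D\geq 3$, the derivative of $\overline m(D^2+D)$ is less than
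$1/(D+\frac12)<0.3275$. So $m(s)\leq\Phi$ in this case too.
\end{say}

\begin{say}[Higher levels]
Suppose that $t\geq 2$. The negative entries have absolute value at
most $t-1$. Therefore
$$
s\leq(t-1)D+\sum b^2=(t-1)^2+\sum b(b+t-1).
$$
We put $G(x)=x$ for $0\leq x\leq 1$ and $G(x)=1+\log x$ for $x\geq 1$.
This function is increasing and concave, and $G(0)=0$. Hence it is
subadditive. It also satisfies
\begin{equation}\label{G}
1+\log x\leq G(x)\leq\min\bigl\{x,\,2\sqrt{x/e}\,\bigr\}.
\end{equation}
Let $\tau=t(t+1)^{3/2}$. We apply these properties to
$x=(s+0.85)/\tau$ and obtain
$$
\overline m(s)\leq C(t)+\sum\frac12G\Bigl(\frac{b(b+t-1)}{\tau}\Bigr),
$$
where
$$
C(t)=\frac{\log\tau-1}{2}-0.135+\frac{(t-1)^2+0.85}{2\tau}.
$$
By \eqref{phi2} and \ref{major}, it is enough to prove that
\begin{equation}\label{A}
C(t)\leq(t-1)\psi(t)
\end{equation}
and that, for every integer $b\geq 1$,
\begin{equation}\label{B}
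\frac12G\Bigl(\frac{b(b+t-1)}{\tau}\Bigr)
\leq b\bigl(\psi(t)-\psi(t+b)\bigr).
\end{equation}
\end{say}

\begin{say}[Proof of \eqref{A}]
We have $C(2)<0.625<\psi(2)$ and $C(3)<1.056<2\psi(3)$. Let $t\geq 4$.
Then
$$
\frac{(t-1)^2+0.85}{2\tau}\leq\frac{t-1}{2(t+1)^{3/2}}<0.137,
$$
because the middle term is largest at $t=5$. So it suffices to show
that
$$
\tfrac12\log t+\tfrac34\log(t+1)-0.498\leq\frac{t-1}{\sqrt{t+1/2}}.
$$
At $t=4$, the left side is less than $1.403$ and the right side is
$\sqrt2$. The derivative of the left side is at most $5/(4t)$. The
derivative of the right side is $\theta(t)/t$, where
$$
\theta(t)=\frac{t(t+2)}{2(t+1/2)^{3/2}}.
$$
The function $\theta$ is increasing for $t\geq 1$, and
$\theta(4)>1.257>5/4$. This proves \eqref{A}.
\end{say}

\begin{say}[Proof of \eqref{B}]
Since $\psi(2t+1)\leq\psi(t)/\sqrt2$, we have
\begin{equation}\label{gap}
\psi(t)-\psi(t+b)\geq 0.29\,(t+1)^{-1/2}\qquad\text{for } b\geq t+1.
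\end{equation}

First let $1\leq b\leq t+1$. By \eqref{G}, it suffices to show that
$$
\frac{b+t-1}{2\tau}\leq\psi(t)-\psi(t+b).
$$
The left side is affine in $b$ and the right side is concave. So we
only need to check the two end points. For $b=1$, the convexity of the
integrand gives
$$
\psi(t)-\psi(t+1)=\int_t^{t+1}\frac{dx}{2(x+1/2)^{3/2}}
\geq\frac{1}{2(t+1)^{3/2}}=\frac{t}{2\tau}.
$$
For $b=t+1$, the left side is $(t+1)^{-3/2}$. If $t\geq 3$, we conclude
by \eqref{gap}. If $t=2$, we have
$3^{-3/2}<0.193<0.206<\psi(2)-\psi(5)$.

Now let $b\geq t+2$. By \eqref{G}, it suffices to show that
$$
\Bigl(\frac{1+(t-1)/b}{e\tau}\Bigr)^{1/2}\leq\psi(t)-\psi(t+b).
$$
The left side decreases with $b$ and the right side increases. So we
may assume that $b=t+2$. For $t=2$, the left side is less than $0.211$
and the right side exceeds $0.240$. For $t=3$, the left side is less
than $0.147$ and the right side exceeds $0.191$. For $t\geq 4$, we have
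$\tau\geq 4\sqrt5\,(t+1)$. Hence the left side is at most
$$
\Bigl(\frac{2}{e\tau}\Bigr)^{1/2}<0.29\,(t+1)^{-1/2},
$$
and we conclude by \eqref{gap}. This proves \eqref{B} and completes the
proof of Lemma \ref{num}.
\end{say}

\end{document}
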